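\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pre}{\operatorname{pre}}

\begin{document}

\title[Shift Universal Cycles for Highly Connected Set Systems]{Shift Universal Cycles for Highly Connected Set Systems, with Application to Coverings and Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $s$-shift universal cycle for a $k$-uniform set system is a cyclic sequence of points in which a window of length $k$, moved $s$ places at a time, shows every block exactly once. When $s$ does not divide $k$, such a cycle is shown to exist in every set system whose $(k-s)$-subsets are sufficiently well connected through blocks. The connectivity required is bounded in terms of $k$ alone. When $s$ divides $k\geq3$, no amount of connectivity suffices. It follows that all large coverings of $t$-sets by $k$-sets have $s$-shift universal cycles if and only if $s\nmid k$ and $s>k-t$. Applications to the consecutive storage of Steiner systems and to counting the cycles of a design are given.
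\end{abstract}

\maketitle

\section{Introduction}

A listing of the blocks of a set system is most useful when each block arises from the previous one by a small and predictable change. Chee, Ling, Tan, and Zhang \cite{CLTZ} made this precise for $k$-uniform set systems by introducing \emph{$s$-shift universal cycles}, in which successive blocks are windows of one cyclic sequence and overlap in $\ell=k-s$ places. For each $n\geq3$, they constructed a minimum covering of pairs by triples that has a $2$-shift universal cycle. The same objects are also called $\ell$-overlap cycles \cite{HHa,HHb} and $\ell$-Euler cycles \cite{LLD}. The question of which set systems have them has been studied mainly at its two extremes.

\begin{enumerate}[(i)]
\item For overlap $\ell=1$, the cycles are Euler tours of hypergraphs, or the universal cycles of rank two of Dewar and Stevens \cite{DS}. Deciding their existence is NP-complete for $k\geq3$ \cite{LN}. Horan and Hurlbert \cite{HHa,HHb} constructed Steiner triple and quadruple systems that have them. \v{S}ajna and Wagner proved that they exist in every triple system \cite{SWa}, and in every covering of $(k-1)$-sets by $k$-sets with $k\geq3$ \cite{SWb}, provided there are at least two blocks. Bahmanian and Shan \cite{BS} treated broad classes of designs with arbitrary block size.
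\item For shift $s=1$, the cycles are the universal cycles of Chung, Diaconis, and Graham \cite{CDG}, and every point must lie in a multiple of $k$ blocks. Glock, Joos, K\"uhn, and Osthus \cite{GJKO} proved that this condition is sufficient for large complete and dense quasirandom set systems. Lo, Piga, and Sanhueza-Matamala \cite{LPS} proved that it is sufficient when every $(k-1)$-set lies in at least $(2/3+o(1))n$ blocks, where $n$ is the number of points.
\end{enumerate}

To our knowledge, no theorem for overlap $\ell\geq2$ applies to arbitrary Steiner systems or coverings with given parameters. The methods in (ii) need a positive proportion of all $k$-sets to be blocks. The methods in (i) choose two points in each block, whereas here two ordered $\ell$-sets must be chosen. Once $\ell>k/2$ these two sets intersect, so that reordering one of them disturbs the other.

In this paper, an existence theorem is proved for every shift $s$ that does not divide $k$. Consider the $\ell$-sets that lie in at least one block. Suppose that, however they are divided into two nonempty classes, at least $(2k)^{4\ell}$ blocks contain an $\ell$-set from each class. Then the set system has an $s$-shift universal cycle (Theorem~\ref{main}). No density, regularity, or divisibility condition is needed. The restriction on $s$ is best possible: if $s$ divides $k\geq3$, then no connectivity suffices, even together with the necessary divisibility condition (Proposition~\ref{divisible}). There are three applications.

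\begin{enumerate}[(a)]
\item All sufficiently large $(n,k,t)$-coverings have $s$-shift universal cycles if and only if $s\nmid k$ and $s>k-t$ (Theorem~\ref{coverings}). In this range every minimum covering and every $t$-design has one, and not merely a specially constructed one.
\item If $k-t+1$ does not divide $k$, then the $b$ blocks of any large Steiner system $S(t,k,n)$ can be stored as windows of a sequence of length $(k-t+1)b+t-1$, and of no shorter sequence (Theorem~\ref{storage}).
\item In the range of (a), a $t$-design with $b$ blocks, in which each $\ell$-set lies in $D$ blocks, has $((1+o(1))\,s!\,D/e)^b$ cycles (Theorem~\ref{count}).
\end{enumerate}

The proof first matches the overlaps of the blocks as unordered sets. It then restores their order in $\ell-1$ rounds, one for each adjacent transposition, and each round is a network flow problem. The first stage adapts Jaeger's argument with two spanning trees \cite{Jaeger} and the packing of trees in hypergraphs of Frank, Kir\'aly, and Kriesell \cite{FKK}. The main new ingredient is the second stage. The condition $s\nmid k$ has appeared before, for Hamilton $\ell$-cycles in dense hypergraphs \cite{KMO} and for overlap cycles of permutations \cite{Horan}.

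\section{Notations, Terminology, and Known Results}

A \emph{$k$-uniform set system} $\fS=(X,\A)$ consists of a finite set $X$ of \emph{points} and a nonempty set $\A$ of $k$-subsets of $X$, called \emph{blocks}. We write $n=|X|$ and $b=|\A|$. The \emph{degree} $\deg(T)$ of a set $T\subseteq X$ is the number of blocks containing it. The set system is an \emph{$(n,k,t)$-covering} if every $t$-set has degree at least one, and a \emph{$t$-$(n,k,\lambda)$ design} if every $t$-set has degree exactly $\lambda\geq1$. A design with $\lambda=1$ is a \emph{Steiner system} $S(t,k,n)$. The \emph{complete} set system has all $k$-subsets of $X$ as blocks.

Digraphs may have loops and multiple arcs. A digraph is \emph{balanced} if the outdegree $d^+(x)$ equals the indegree $d^-(x)$ at every vertex, and \emph{connected} if its underlying graph is connected. An \emph{Euler circuit} is a closed directed trail through all the arcs, with no distinguished start. Every arc of a balanced digraph lies on a directed cycle. For a real function $y$ on a finite set, $y(S)$ denotes the sum of its values on $S$.

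The following classical results are needed; see also \cite{SchCO} for the first three.

\begin{theorem}[Rado \cite{Rado}, Perfect \cite{Perfect}]
\label{rado}
Let $(E_A)_{A\in\A}$ be a family of subsets of a matroid with rank function $\rho$. Call $\F\subseteq\A$ independent if there are distinct representatives $e_A\in E_A$, $A\in\F$, that form an independent set. This defines a matroid on $\A$, of rank
\[
\min_{\F\subseteq\A}\Bigl(|\A\setminus\F|+\rho\Bigl(\bigcup_{A\in\F}E_A\Bigr)\Bigr).
\]
\end{theorem}

\begin{theorem}[Gale \cite{Gale}]
\label{gale}
Suppose that the arcs of a network have nonnegative integer capacities and that its nodes have integer supplies with sum zero. If the supply of every set of nodes is at most the capacity of the arcs leaving it, then there is an integer flow within the capacities whose net outflow at each node equals its supply.
\end{theorem}

\begin{theorem}[de Werra \cite{deWerra}]
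\label{werra}
For every $N\geq1$, the edges of a bipartite multigraph can be colored with $N$ colors so that each color occurs $\lfloor d/N\rfloor$ or $\lceil d/N\rceil$ times at each vertex of degree $d$.
\end{theorem}

\begin{theorem}[van Aardenne-Ehrenfest and de Bruijn \cite{BEST}]
\label{best}
A connected balanced digraph with at least one arc has at least $\prod_x(d^+(x)-1)!$ Euler circuits.
\end{theorem}

The next statement is a form of the rounding theorem of Kir\'aly, Lau, and Singh \cite{KLS}, whose method goes back to Beck and Fiala \cite{BF}. A proof is included because we start from a fractional point.

\begin{proposition}[Rounding]
\label{round}
Let $y$ be a convex combination of the indicator vectors of the bases of a matroid on $E$. Let $\mathcal S$ be a family of subsets of $E$ such that each element lies in at most $\Delta$ members. Then some basis $Z$ satisfies $\bigl||Z\cap S|-y(S)\bigr|\leq2\Delta$ for all $S\in\mathcal S$.
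\end{proposition}

\begin{proof}
The base polytope $P$ is defined by $y\geq0$, $y(E)=\rho(E)$, and $y(I)\leq\rho(I)$ for $I\subseteq E$, where $\rho$ is the rank function \cite{SchCO}. Call $I$ \emph{tight} if $y(I)=\rho(I)$. By submodularity, the tight sets are closed under union and intersection. Put two elements in the same class if they lie in the same tight sets. Each class is a difference of two nested tight sets, so $y$ has an integer sum on it.

Suppose that the set $E^*$ of nonintegral coordinates of $y$ is nonempty. A class that meets $E^*$ meets it at least twice, so there are at most $|E^*|/2$ such classes. Call $S\in\mathcal S$ \emph{active} if $|S\cap E^*|>2\Delta$. Fewer than $|E^*|/2$ sets are active. Hence some nonzero vector supported on $E^*$ has sum zero on every class and on every active set. Move $y$ in this direction until a further inequality of $P$ becomes an equality.

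Equalities are never lost, so repeating this step ends at the indicator vector of a basis. Integral coordinates never change, and $y(S)$ is constant while $S$ is active. Afterwards at most $2\Delta$ coordinates in $S$ change, each by less than one.
\end{proof}

\section{$s$-Shift Universal Cycles and Arrangements}

From now on, $1\leq s<k$, the set system $\fS=(X,\A)$ is $k$-uniform, and
\[
\ell=k-s,\qquad p=\frac{k!}{s!},\qquad r=\binom{k}{\ell}.
\]

\begin{definition}[$s$-Shift Universal Cycle \cite{CLTZ}]
A cyclic sequence of points $(u_0,u_1,\ldots,u_{sb-1})$ is an \emph{$s$-shift universal cycle} for $\fS$ if its \emph{windows} $\{u_{si},\ldots,u_{si+k-1}\}$, $i\in\bbZ_b$, are the blocks of $\fS$, each occurring once. Its \emph{overlaps} are the sequences $(u_{si},\ldots,u_{si+\ell-1})$. Cycles that differ by a rotation through a multiple of $s$ are identified.
\end{definition}

\begin{example}
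The sequence $(0,3,1,4,2,5,3,0,4,1,5,2)$ is a $2$-shift universal cycle for the $5$-subsets of $\bbZ_6$. Its overlaps have length three.
\end{example}

A \emph{face} is an $\ell$-set contained in some block, and $V$ denotes the set of faces. Each block contains $r$ faces.

\begin{definition}[Connectivity]
A block \emph{crosses} a partition of $V$ into two nonempty classes if it contains a face from each class. The \emph{$\ell$-connectivity} $\kappa_\ell(\fS)$ is the least number of blocks crossing such a partition.
\end{definition}

Taking one class to be a single face shows that every face has degree at least $\kappa_\ell(\fS)$.

\begin{proposition}
\label{conn}
If every $(\ell+1)$-subset of $X$ lies in a block, then $\kappa_\ell(\fS)\geq(n-\ell+1)/(s+1)$.
\end{proposition}

\begin{proof}
All $\ell$-sets are faces. Given a partition of $V$, there are faces $T,T'$ in different classes whose intersection $Y$ has size $\ell-1$. For every point $z\notin Y$, the face $Y\cup\{z\}$ is in a different class from one of $T,T'$. Its union with that face has $\ell+1$ points, and so lies in a crossing block. Thus the crossing blocks that contain $Y$ cover all $n-\ell+1$ points outside $Y$, and each of them covers $s+1$ of these points.
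\end{proof}

Let $\Omega$ be the set of all orderings of faces. We say that $x\in\Omega$ lies \emph{over} the face $T$ that it orders, and put $\mu(x)=\deg(T)/p$. Since $p=r\,\ell!$, we have
\begin{equation}
\label{total}
\sum_{x\in\Omega}\mu(x)=b.
\end{equation}
An ordering $\sigma=(\sigma_1,\ldots,\sigma_k)$ of a block has \emph{prefix} $\pre\sigma=(\sigma_1,\ldots,\sigma_\ell)$ and \emph{suffix} $(\sigma_{s+1},\ldots,\sigma_k)$. An \emph{arrangement} is a choice of one ordering for each block. Its digraph $\Gamma$ has vertex set $\Omega$ and one arc for each block, from the prefix to the suffix. In a uniformly random arrangement, $d^+(x)$ and $d^-(x)$ both have mean $\mu(x)$. The following reformulation is standard; compare \cite{LLD}.

\begin{proposition}
\label{euler}
The $s$-shift universal cycles for $\fS$ correspond bijectively to the pairs consisting of an arrangement and an Euler circuit of its digraph. In such a cycle, $x\in\Omega$ occurs $d^+(x)$ times as an overlap.
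\end{proposition}

\begin{proof}
A cycle orders each block, and the suffix of each window is the prefix of the next. Conversely, let $\sigma^0,\ldots,\sigma^{b-1}$ be the orderings met along an Euler circuit, and write down the first $s$ terms of each in turn. Since $\sigma^i_{j+s}=\sigma^{i+1}_j$ for $1\leq j\leq\ell$, induction on $j$ shows that the $j$th term of the $i$th window is $\sigma^i_j$.
\end{proof}

Suppose for the rest of this section that $k=ms$ for an integer $m\geq2$. Then each position of a cycle lies in exactly $m$ consecutive windows, so every point must have degree divisible by $m$. For $k=2$, this condition and connectivity suffice, by Euler's theorem. For larger $k$ they do not. We use the fact that, for $j\leq k$, the residue of $\binom{z}{j}$ modulo $m$ depends only on $z$ modulo $m\cdot k!$.

\begin{proposition}
\label{divisible}
Let $k=ms\geq3$ with $m\geq2$. There are $k$-uniform set systems of arbitrarily large $\ell$-connectivity, with all point degrees divisible by $m$, that have no $s$-shift universal cycle.
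\end{proposition}

\begin{proof}
Take a large $z\equiv k-1\pmod{m\cdot k!}$. Take a set $U$ with $|U|\equiv1\pmod{m\cdot k!}$ that contains disjoint $z$-sets $U_1,\ldots,U_m$, and an $m$-set $W$ disjoint from $U$. The blocks are all $k$-subsets of $U$ and all $k$-subsets of the sets $U_i\cup\{w\}$, $w\in W$. The $k$-subsets of $U$ contribute $\binom{|U|-1}{k-1}\equiv0\pmod m$ to the degree of each point of $U$. The other blocks contribute $m\binom{z-1}{k-2}$ to each point of each $U_i$, and $m\binom{z}{k-1}$ to each point of $W$. So all point degrees are divisible by $m$.

The complete system on $U_i\cup\{w\}$ shares a face with that on $U$. Hence every partition of $V$ divides the faces of one of these complete systems, and Proposition~\ref{conn} gives $\kappa_\ell\geq(z-\ell+1)/(s+1)$.

Suppose that a cycle exists, and fix $w\in W$. Consecutive windows share at least $\ell\geq k/2>1$ points. So two consecutive windows that contain $w$ also share a point of $U$, and they lie in the same set $U_i\cup\{w\}$. The occurrences of $w$ therefore divide the blocks through $w$ in $U_1\cup\{w\}$ into groups of $m$. But there are $\binom{z}{k-1}\equiv1\pmod m$ such blocks.
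\end{proof}

Divisibility is not sufficient for Steiner systems either.

\begin{example}
\label{sqs}
Let $h\geq7$ with $h\equiv1\pmod6$, and take $h$ disjoint groups of ten points. By a theorem of Mills \cite{Mills}, there is a family of $4$-sets, each meeting four groups, that covers exactly once every triple meeting three groups. Add an $S(3,4,10)$ on each group. Finally, take a one-factorization $F_1,\ldots,F_9$ of the complete graph on each group, and add every union of two edges that lie in different groups and in factors with the same index. The result is an $S(3,4,10h)$. Its point degree $(10h-1)(10h-2)/6$ is even.

If a pair in a block lies within a group, then so does the complementary pair. In a $2$-shift universal cycle, therefore, either all overlaps lie within groups or none does. The first kind of block rules out the former, and the second kind rules out the latter.
\end{example}

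\section{Eulerian Arrangements}

Throughout this section, $s$ does not divide $k$. Hence $s\nmid\ell$ and $p\geq r\geq k\geq3$.

The symmetric group $\Sym(\ell)$ acts freely on $\Omega$ by permuting positions, written $x\mapsto xg$. Its orbits correspond to the faces. For a subgroup $G$, let $\Gamma/G$ be the digraph obtained from $\Gamma$ by identifying the vertices in each $G$-orbit and keeping all arcs. An arrangement is \emph{$G$-eulerian} if $\Gamma/G$ is balanced and connected, and \emph{eulerian} if this holds for the trivial group. It is \emph{$\delta$-equitable} if
\[
|d^+(x)-\mu(x)|\leq\delta\mu(x)\quad\text{and}\quad|d^-(x)-\mu(x)|\leq\delta\mu(x)\qquad\text{for all }x\in\Omega.
\]

\subsection{A Recursive Construction}

We first show how to pass from a group to a smaller one. Let $\tau_i\in\Sym(\ell)$ interchange positions $i$ and $i+1$. List the indices $1,\ldots,\ell-1$ as $i_1,\ldots,i_{\ell-1}$, taking first those not divisible by $s$ in increasing order, and then those divisible by $s$ in decreasing order. For instance, the list for $k=7$ and $s=2$ is $1,3,4,2$. Let $G_j$ be generated by $\tau_{i_1},\ldots,\tau_{i_j}$, so that
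\[
\{1\}=G_0<G_1<\cdots<G_{\ell-1}=\Sym(\ell).
\]

\begin{proposition}
\label{chain}
For $1\leq j\leq\ell-1$, there is a transposition $\varphi_j$ of the $k$ positions of an ordered block that acts on one of the prefix and the suffix as $\tau_{i_j}$, and on the other as an element of $G_{j-1}$.
\end{proposition}

\begin{proof}
Write $i=i_j$. If $s\nmid i$, interchange positions $i$ and $i+1$. This acts on the prefix as $\tau_i$. If $i<s$, the suffix is unchanged. If $i>s$, the action on the suffix is $\tau_{i-s}$, and $i-s$ precedes $i$ in the list.

If $s\mid i$, interchange positions $i+s$ and $i+s+1$. This acts on the suffix as $\tau_i$. Since $s\nmid\ell$, we have $i+s\neq\ell$. If $i+s>\ell$, the prefix is unchanged. If $i+s<\ell$, the action on the prefix is $\tau_{i+s}$, and $i+s$ precedes $i$ in the list.
\end{proof}

The next estimate is the usual bound for the expansion of a Cayley graph in terms of its diameter \cite{Aldous}.

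\begin{proposition}
\label{expand}
Let $O$ be a $G_j$-orbit in $\Omega$, and let $S\subseteq O$ be a union of $G_{j-1}$-orbits. Then at least $\min\{|S|,|O\setminus S|\}/\ell^2$ elements $x\in S$ have $x\tau_{i_j}\notin S$.
\end{proposition}

\begin{proof}
For $g\in G_j$, let $f(g)=|Sg\setminus S|$. The mean of $f$ over $G_j$ is
\[
\frac{|S|\,|O\setminus S|}{|O|}\geq\frac12\min\{|S|,|O\setminus S|\}.
\]
We have $f(gg')\leq f(g)+f(g')$, and $f$ vanishes on $G_{j-1}$. By sorting with adjacent interchanges, every $g\in G_j$ is a product of at most $\binom{\ell}{2}$ of the generators of $G_j$. Hence $f(g)\leq\binom{\ell}{2}f(\tau_{i_j})$, and the claim follows.
\end{proof}

\begin{proposition}[Refining the Overlaps]
\label{refine}
Let $1\leq j\leq\ell-1$. Suppose that an arrangement is $G_j$-eulerian and that $|d^+(x)-d^-(x)|\leq\beta(x)$ for all $x\in\Omega$, where $\beta(x)$ depends only on the face under $x$. Let $\R\subseteq\A$ be such that every $x\in\Omega$ is the prefix of at least $\ell^2\beta(x)+2$ blocks of $\R$, and the suffix of at least as many. Then applying $\varphi_j$ to a suitable subset of $\R$ gives a $G_{j-1}$-eulerian arrangement.
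\end{proposition}

\begin{proof}
Write $\tau=\tau_{i_j}$, and let $[x]$ be the $G_{j-1}$-orbit of $x$. We assume that $\varphi_j$ acts as $\tau$ on prefixes. In the other case, interchange the roles of prefixes and suffixes. To \emph{switch} a block is to apply $\varphi_j$ to it. By Proposition~\ref{chain}, switching a block with prefix $x$ moves the initial vertex of its arc in $\Gamma/G_{j-1}$ from $[x]$ to $[x\tau]$, and leaves the terminal vertex fixed. It does not change $\Gamma/G_j$.

We first make $\Gamma/G_{j-1}$ balanced. Fix a $G_j$-orbit $O$, and let $\beta$ be the common value of $\beta(x)$ on $O$. Form a network whose nodes are the $G_{j-1}$-orbits in $O$. For each $x\in O$, it has an arc from $[x]$ to $[x\tau]$ of capacity $\lceil\ell^2\beta\rceil$. The supply of a node is its outdegree minus its indegree in $\Gamma/G_{j-1}$.

The supplies sum to zero because $\Gamma/G_j$ is balanced. Therefore a set of nodes with union $S$ has supply at most $\beta\min\{|S|,|O\setminus S|\}$. By Proposition~\ref{expand}, this is at most the capacity of the arcs leaving the set. Theorem~\ref{gale} gives an integer flow, with value $f(x)$ say on the arc belonging to $x$. For each $x\in O$, switch $f(x)$ blocks of $\R$ with prefix $x$. The outdegree of each node falls by its supply, and no indegree changes. When this has been done for every $O$, the digraph $\Gamma/G_{j-1}$ is balanced. Each $x\in\Omega$ is still the prefix of an unswitched block of $\R$.

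We next make $\Gamma/G_{j-1}$ connected, by joining cycles much as in \cite[Proposition~4.1]{CLTZ}. Suppose that $[x]$ and $[x\tau]$ lie in different components. Switch one unswitched block of $\R$ with prefix $x$ and one with prefix $x\tau$. The two arcs exchange their initial vertices, so all degrees are preserved. Each of the two old arcs lay on a directed cycle, so its removal did not disconnect its component. The new arcs join the two components. Thus components only merge, each pair $\{x,x\tau\}$ is used at most once, and the required blocks are always available.

When no such pair remains, $[x]$ and $[x\tau]$ lie in the same component for every $x$. Since $G_{j-1}$ and $\tau$ generate $G_j$, every component is then a union of $G_j$-orbits. As $\Gamma/G_j$ is connected, there is only one component.
\end{proof}

\subsection{A Starting Arrangement}

The recursion starts from a $\Sym(\ell)$-eulerian arrangement that is close to equitable. Two faces are \emph{adjacent in} a block $A$ if they lie in $A$ and share exactly $\ell-1$ points. They are \emph{opposite in} $A$ if some ordering of $A$ has its prefix over one and its suffix over the other. For $\ell<s$, opposite faces of $A$ are those that are disjoint. For $\ell>s$, they are those whose union is $A$. The case $\ell=s$ does not occur.

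\begin{proposition}
\label{opposite}
If $T$ and $T'$ are adjacent in $A$, then some face is opposite to both of them in $A$. Consequently, adjacency and opposition each define a connected graph on the faces in $A$.
\end{proposition}

\begin{proof}
If $\ell<s$, take $\ell$ of the $s-1$ points of $A\setminus(T\cup T')$. If $\ell>s$, delete from $A$ any $s$ of the $\ell-1$ points of $T\cap T'$. The adjacency graph is clearly connected, and hence so is the opposition graph.
\end{proof}

\begin{proposition}[Two Sparse Trees]
\label{trees}
Let $M$ be a positive integer, and suppose that $\kappa_\ell(\fS)\geq2rM$. Then there are disjoint sets $\F_1,\F_2\subseteq\A$, each of size $|V|-1$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item One can choose a pair of adjacent faces in each block of $\F_1$ so that the chosen pairs form a spanning tree on $V$.
\item One can choose a pair of opposite faces in each block of $\F_2$ so that the chosen pairs form a spanning tree on $V$.
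\item Each face $T$ lies in at most $\deg(T)/M+2r$ blocks of $\F_1\cup\F_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\leq j\leq M$, consider the cycle matroid of $2j$ disjoint copies of the complete graph on $V$. For a block $A$, let $E_A$ consist of the pairs adjacent in $A$ in the odd-numbered copies, and the pairs opposite in $A$ in the even-numbered copies. Let $\M_j$ be the matroid on $\A$ given by Theorem~\ref{rado}.

For $\F\subseteq\A$, take the finest partition of $V$ in which the faces of each block of $\F$ lie in a single class, and let $c$ be its number of classes. By Proposition~\ref{opposite}, $\bigcup_{A\in\F}E_A$ has rank $2j(|V|-c)$. Suppose that $c\geq2$. For each class, at least $2rM$ blocks meet both it and its complement. These blocks are not in $\F$, and each meets at most $r$ classes. Hence $|\A\setminus\F|\geq2Mc$. For every $c$, therefore,
\[
|\A\setminus\F|+2j(|V|-c)\geq2j(|V|-1).
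\]
So $\M_j$ has rank $2j(|V|-1)$, and the representatives of a basis form a spanning tree in each of the $2j$ copies.

Grouping the copies in consecutive pairs divides a basis of $\M_M$ into $M$ disjoint bases of $\M_1$. The average $y$ of their indicator vectors has all coordinates at most $1/M$. Apply Proposition~\ref{round} to $\M_1$, $y$, and the sets $\{A\in\A:T\subseteq A\}$, $T\in V$, with $\Delta=r$. The resulting basis is the required $\F_1\cup\F_2$.
\end{proof}

\begin{proposition}
\label{start}
Let $N$ be a positive integer, and suppose that $\kappa_\ell(\fS)\geq4prN$. Then $\fS$ has a $\Sym(\ell)$-eulerian arrangement that is $(1/N)$-equitable.
\end{proposition}

\begin{proof}
Put $\theta(x)=\mu(x)/N$, so that $\theta(x)\geq4r\geq12$. Apply Proposition~\ref{trees} with $M=pN$, and let $\F=\F_1\cup\F_2$. For $x$ over $T$, let $q(x)$ be the number of blocks of $\F$ containing $T$. Then
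\[
q(x)\leq\theta(x)+2r\leq\tfrac32\theta(x).
\]
The \emph{ends} of an ordering $\sigma$ are $(\sigma_1,\ldots,\sigma_\ell)$ and $(\sigma_k,\sigma_{k-1},\ldots,\sigma_{s+1})$. They lie over different faces, and reversing $\sigma$ interchanges them.

\emph{Step 1: the blocks outside $\F$.} We order these blocks so that the number $e_0(x)$ of their ends equal to $x$ satisfies
\begin{equation}
\label{ends}
\bigl|e_0(x)-2\bigl(\mu(x)-q(x)/p\bigr)\bigr|\leq\theta(x)/3\qquad\text{for all }x\in\Omega.
\end{equation}
To do so, take the partition matroid on all orderings of these blocks whose bases select one ordering of each block. Let $y$ be the constant vector $1/k!$. For $x\in\Omega$, let $S_x$ be the set of orderings that have $x$ as an end. Then $y(S_x)=2(\mu(x)-q(x)/p)$. Proposition~\ref{round} with $\Delta=2$ gives an error of at most $4\leq\theta(x)/3$. The next two steps use only \eqref{ends}.

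\emph{Step 2: the blocks of $\F$.} Order each block of $\F_2$ so that its ends lie over its chosen pair. For a block of $\F_1$ with chosen pair $T,T'$, take a face $T''$ opposite to both, and order the block with its ends over $T''$ and $T$. If instead it is ordered with its ends over $T''$ and $T'$, then the number of ends over a face changes parity for $T$ and $T'$ only.

The total number of ends is $2b$, so an even number of faces have an odd number of ends over them. In a tree, every set of vertices of even size is the set of odd-degree vertices of some subgraph. Hence, by reordering suitable blocks of $\F_1$ in the way just described, we obtain an even number of ends over every face.

Let $e(x)$ now be the number of all ends equal to $x$. Both $e(x)-e_0(x)$ and $2q(x)/p$ lie between $0$ and $q(x)$, so
\[
|e(x)-2\mu(x)|\leq\tfrac13\theta(x)+q(x)\leq\tfrac{11}{6}\theta(x).
\]

\emph{Step 3: reversals.} Form a multigraph on $\Omega$ in which each block joins its two ends. Over each face, an even number of vertices have odd degree. Join these in pairs by auxiliary edges. All degrees are now even, so the multigraph has a balanced orientation. If the edge of a block is directed from $x$ to $x'$, reverse the ordering of the block if necessary so that its prefix is $x$. Its suffix is then the reverse of $x'$.

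Each auxiliary edge joins two vertices over the same face, so $\Gamma/\Sym(\ell)$ is balanced. It is connected because of $\F_2$. Each vertex meets at most one auxiliary edge. Hence $d^+(x)$ is within $1/2$ of $e(x)/2$, and $d^-(x)$ is within $1/2$ of $e(\bar x)/2$, where $\bar x$ is the reverse of $x$. Both degrees therefore differ from $\mu(x)$ by at most $\frac{11}{12}\theta(x)+\frac12\leq\theta(x)$.
\end{proof}

\subsection{Putting the Stages Together}

Each round of refinement disturbs the degrees. We allow for this by giving the rounds disjoint reserves of blocks whose sizes grow geometrically.

\begin{proposition}
\label{iterate}
Let $0<\eps\leq1$, $L=11\ell^2$, and $N=\lceil L^{\ell-1}/\eps\rceil$. Suppose that $\kappa_\ell(\fS)\geq4prN$. Then every $\Sym(\ell)$-eulerian $(1/N)$-equitable arrangement can be changed into an eulerian $\eps$-equitable arrangement by reordering at most $\eps b$ blocks.
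\end{proposition}

\begin{proof}
There is nothing to prove for $\ell=1$, so let $\ell\geq2$. Then $N\geq44$. As before, put $\theta(x)=\mu(x)/N\geq12$. Consider the bipartite multigraph on two copies of $\Omega$ in which each block joins its prefix in the first copy to its suffix in the second. Color it with $N$ colors by Theorem~\ref{werra}. Its degrees at $x$ lie between $(N-1)\theta(x)$ and $(N+1)\theta(x)$. So, for each color, the number of blocks of that color with prefix $x$ lies between $\theta(x)/2$ and $2\theta(x)$, and the same holds for suffix $x$.

We carry out $\ell-1$ rounds. After $i$ rounds, the arrangement will be $G_{\ell-1-i}$-eulerian and will satisfy
\begin{equation}
\label{invariant}
|d^{\pm}(x)-\mu(x)|\leq L^i\theta(x)\qquad\text{for all }x\in\Omega.
\end{equation}
This holds for $i=0$. Suppose that it holds for some $i\leq\ell-2$. Let $\R$ consist of the blocks of $5\ell^2L^i$ colors that have not been used in earlier rounds. There are enough colors, since
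\[
\sum_{i=0}^{\ell-2}5\ell^2L^i\leq\frac{L^{\ell-1}}2\leq\frac{\eps N}{2}.
\]
The blocks of $\R$ still have their original orderings. Put $\beta(x)=2L^i\theta(x)$. Each $x$ is the prefix of at least $\frac52\ell^2L^i\theta(x)\geq\ell^2\beta(x)+2$ blocks of $\R$, and likewise the suffix. Proposition~\ref{refine} with $j=\ell-1-i$ gives a $G_{j-1}$-eulerian arrangement.

The transposition $\varphi_j$ acts on all prefixes by one permutation $g\in\Sym(\ell)$. So $d^+(x)$ loses only blocks of $\R$ with prefix $x$, and gains only blocks of $\R$ with prefix $xg^{-1}$. There are at most $10\ell^2L^i\theta(x)$ blocks of either kind. The same argument applies to $d^-(x)$. Since $1+10\ell^2\leq L$, inequality \eqref{invariant} holds for $i+1$.

After the last round the arrangement is eulerian, and $L^{\ell-1}\theta(x)\leq\eps\mu(x)$. By \eqref{total}, each color has at most $\sum_x2\theta(x)=2b/N$ blocks. At most $\eps N/2$ colors were used, so at most $\eps b$ blocks were reordered.
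\end{proof}

The main result now follows.

\begin{theorem}
\label{main}
Let $1\leq s<k$ with $s\nmid k$, and let $\ell=k-s$. Every $k$-uniform set system $\fS$ with $\kappa_\ell(\fS)\geq(2k)^{4\ell}$ has an $s$-shift universal cycle.

More precisely, let $0<\eps\leq1$ and suppose that $\kappa_\ell(\fS)\geq(2k)^{4\ell}/\eps$. Then there is a cycle in which every ordering $x$ of a face occurs as an overlap at least once, and between $(1-\eps)\mu(x)$ and $(1+\eps)\mu(x)$ times.
\end{theorem}

\begin{proof}
Let $N$ be as in Proposition~\ref{iterate}. Since $p,r\leq k^\ell$,
\[
4prN\leq8k^{2\ell}(11\ell^2)^{\ell-1}/\eps\leq(2k)^{4\ell}/\eps.
\]
Propositions~\ref{start} and~\ref{iterate} give an eulerian $\eps$-equitable arrangement. Its digraph has an Euler circuit that visits every vertex of $\Omega$. Apply Proposition~\ref{euler}.
\end{proof}

If every ordering of every face occurs as an overlap, then $b\geq|\Omega|$, and the average degree of a face is at least $p\geq(k/e)^\ell$. So the second assertion of Theorem~\ref{main} can hold only when the average degree is $k^{\Omega(\ell)}$.

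\section{Application to Coverings and Designs}

\subsection{Coverings}

The theorem of Chee \emph{et al.} \cite{CLTZ} concerns the parameters $(k,t,s)=(3,2,2)$. For large orders, the following result decides every choice of parameters.

\begin{theorem}
\label{coverings}
Let $1\leq s<k$ and $1\leq t\leq k$. If $s\nmid k$ and $s>k-t$, then every $(n,k,t)$-covering with $n\geq(2k)^{4(k-s)+1}$ has an $s$-shift universal cycle. Otherwise, there are $(n,k,t)$-coverings of arbitrarily large order that have none.
\end{theorem}

\begin{proof}
If $s>k-t$, then $t\geq\ell+1$, so every $(\ell+1)$-set lies in a block. Proposition~\ref{conn} gives $\kappa_\ell\geq(n-k)/k\geq(2k)^{4\ell}$, and Theorem~\ref{main} applies.

If $k=ms$, take the complete set system with $n\equiv k\pmod{m\cdot k!}$. Its point degree is $\binom{n-1}{k-1}\equiv1\pmod m$, so it has no cycle. If $t\leq\ell$, let $n\geq2k$, and take one $k$-set $B$ together with all $k$-sets that meet $B$ in fewer than $\ell$ points. This is a covering, and no other block can be next to $B$ in a cycle.
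\end{proof}

\subsection{Consecutive Storage of Steiner Systems}

Let $g(\fS)$ be the least length of a sequence of points in which every block of $\fS$ occurs, in some order, as $k$ consecutive terms. This is the problem of consecutive storage with redundancy studied by Ghosh \cite{Ghosh}. Such a sequence is also a loading schedule for a first-in-first-out memory of size $k$ that must hold each block at some time. If $\fS$ covers all pairs, then the sequence is a $(k-1)$-radius sequence, which was the motivation in \cite{CLTZ}.

Steiner systems $S(t,k,n)$ exist for all large admissible $n$ by Keevash's theorem \cite{Keevash}. The next result holds for all of them.

\begin{theorem}
\label{storage}
Let $2\leq t<k$, and suppose that $k-t+1$ does not divide $k$. If $\fS$ is any $S(t,k,n)$ with $n\geq(2k)^{4t-3}$, then
\[
g(\fS)=(k-t+1)\binom{n}{t}\Big/\binom{k}{t}+t-1.
\]
\end{theorem}

\begin{proof}
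Let $s=k-t+1$, so that $\ell=t-1$, and note that $b=\binom nt/\binom kt$. Distinct blocks share at most $t-1$ points, so their occurrences begin at least $s$ places apart. Hence $g(\fS)\geq s(b-1)+k=sb+\ell$. For the upper bound, write out the $s$-shift universal cycle given by Theorem~\ref{coverings}, and repeat its first $\ell$ terms at the end.
\end{proof}

For a given $t$, the divisibility hypothesis excludes only those $k$ for which $k-t+1$ divides $t-1$. For example, the theorem applies to $S(3,k,n)$ for every $k\geq5$.

\subsection{The Number of Cycles}

\begin{theorem}
\label{count}
Fix $k$, $s$, and $t\leq k$ with $s\nmid k$ and $k-t<s<k$. Let $\fS$ be a $t$-$(n,k,\lambda)$ design with $b$ blocks, and let $D$ be the common degree of its $\ell$-sets. Then the number of $s$-shift universal cycles for $\fS$ is
\[
\Bigl((1+o(1))\,\frac{s!\,D}{e}\Bigr)^{b},
\]
where $o(1)$ tends to zero as $n\to\infty$, uniformly over all such designs.
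\end{theorem}

\begin{proof}
We have $D\geq(n-\ell)/s$ and $\mu(x)=D/p$. By \eqref{total}, $|\Omega|=pb/D$. So any factor of the form $(D+2)^{O(|\Omega|)}$ is $e^{o(b)}$. By Proposition~\ref{euler}, we must count arrangements together with Euler circuits.

For the upper bound, fix the outdegrees $d_x\leq D$, $x\in\Omega$, which sum to $b$. There are $e^{o(b)}$ choices. Let $Q$ be the number of arrangements with these outdegrees. Each $x$ is the prefix of $s!\,D$ orderings of blocks. By expanding the product below and then using the inequality of arithmetic and geometric means,
\[
Q\prod_xd_x^{d_x}\leq\prod_{A\in\A}\ \sum_{\sigma\text{ orders }A}d_{\pre\sigma}\leq\Bigl(\frac1b\sum_xs!\,D\,d_x\Bigr)^b=(s!\,D)^b,
\]
where $0^0=1$. An Euler circuit is determined by a bijection between the entering and leaving arcs at each vertex. So each of these arrangements has at most $\prod_xd_x!\leq e^{-b+o(b)}\prod_xd_x^{d_x}$ circuits. This proves the upper bound.

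For the lower bound, fix $0<\eps<1$ and let $N$ be as in Proposition~\ref{iterate}. For large $n$, Proposition~\ref{conn} gives $\kappa_\ell(\fS)\geq4prN$. We count the arrangements that the proof of Proposition~\ref{start} can produce. The set $\F$ in that proof has fewer than $2|\Omega|=o(b)$ blocks.

Order the blocks outside $\F$ independently and uniformly at random. For a given $x$, the number $e_0(x)$ is a sum of at most $D$ independent indicator variables, with mean $2(\mu(x)-q(x)/p)$. By Hoeffding's inequality, \eqref{ends} fails at $x$ with probability at most $2e^{-cD}$, where $c>0$ depends only on $k$ and $\eps$. Since $|\Omega|\leq n^\ell$, condition \eqref{ends} holds everywhere with probability at least $1/2$. It is unaffected by reversing blocks. So, up to reversals, Step~1 has at least $(k!/2)^be^{-o(b)}$ valid outcomes. For each of them, fix an outcome of Step~2.

A loopless multigraph with even degrees $h_x$ has at least
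\[
\prod_x2^{-h_x/2}\binom{h_x}{h_x/2}\geq\prod_x\frac{2^{h_x/2}}{h_x+1}
\]
balanced orientations \cite{SchEO}. Indeed, there are $\prod_x h_x!/(2^{h_x/2}(h_x/2)!)$ ways to pair the edges at every vertex. Each divides the edges into closed trails, so for each some balanced orientation has one entering and one leaving edge in every pair. A given orientation serves only $\prod_x(h_x/2)!$ of the pairings.

In Step~3 we have $h_x\leq D+1$ and $\sum_xh_x\geq2b$, and the directions of the auxiliary edges are determined by those of the others. So Step~3 has at least $2^be^{-o(b)}$ different outcomes. In all, there are at least $k!^{\,b}e^{-o(b)}$ arrangements that are $\Sym(\ell)$-eulerian and $(1/N)$-equitable.

Apply Proposition~\ref{iterate} to each of them. A given result arises from at most
\[
\sum_{i\leq\eps b}\binom bi k!^{\,i}\leq(e\,k!/\eps)^{\eps b}
\]
of them. By Theorem~\ref{best} and the inequality $d!\geq(d/e)^d$, each result has at least $((1-\eps)D/(pe))^be^{-o(b)}$ Euler circuits. Since $k!/p=s!$, the number of cycles is at least
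\[
\Bigl((1-\eps)\Bigl(\frac{\eps}{e\,k!}\Bigr)^{\eps}\,\frac{s!\,D}{e}\Bigr)^be^{-o(b)}.
\]
Letting $\eps$ tend to zero completes the proof.
\end{proof}

\section{Conclusion}

For block size $k\geq3$, high connectivity guarantees an $s$-shift universal cycle exactly when $s$ does not divide $k$. For these shifts, every large covering or design of strength greater than $k-s$ has such a cycle.

Two problems remain open. The first is whether a connectivity polynomial in $k$ suffices for existence when the cycle is not required to use every ordered face. The second is to describe the designs that have a cycle when $s$ divides $k$. Example~\ref{sqs} shows that the answer to this does not follow from the divisibility condition, even for Steiner quadruple systems.

\end{document}
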